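\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,ytableau,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\La}{\mathcal{L}}
\newcommand{\SRT}{{\sf SetRT}}
\newcommand{\X}{{\sf X}}
\newcommand{\Y}{{\sf Y}}
\newcommand{\E}{{\sf E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\step}[1]{\smallskip\noindent{\sf #1}}

\begin{document}
\title{Genomic Skyline Fillings and Products of Lascoux Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C. Monical decomposed the Grothendieck polynomial $G_\lambda$ into Lascoux atoms, and conjectured that the product of $G_\lambda$ with any Lascoux atom is governed by genomic skyline fillings. We prove this conjecture. We then treat nonsymmetric factors, showing that multiplication by $x_1\cdots x_i$ or by $x_1\cdots x_i(1+\beta x_{i+1})\cdots(1+\beta x_n)$ preserves positivity both in Lascoux polynomials and in Lascoux atoms. This proves two conjectures of L. Setiabrata and A. St.~Dizier. The two bases are linked by a $K$-analogue of the duality of A. Fu and A. Lascoux.
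\end{abstract}
\maketitle

\section{Introduction}
The Littlewood--Richardson rule has been extended in two directions. In $K$-theory, A. Buch \cite{Buch} multiplied symmetric Grothendieck polynomials $G_\lambda$ using set-valued tableaux, and O. Pechenik and A. Yong \cite{PY} did so using genomic tableaux. In the nonsymmetric setting, J. Haglund, K. Luoto, S. Mason, and S. van Willigenburg \cite{HLMvW} used skyline fillings to multiply a Demazure atom by a Schur polynomial.

The two directions meet in the Lascoux atoms $\La_\gamma$. The main theorem of C. Monical \cite{Mon} expands $G_\lambda=1\cdot G_\lambda$ in this basis, and \cite[Conjecture 5.4]{Mon} proposes a rule for every product $\La_\gamma\cdot G_\lambda$. G. Orelowitz and T. Yu \cite{OY} later expanded the product of a Lascoux polynomial and a stable Grothendieck polynomial positively into Lascoux polynomials. Their rule uses increasing tableaux, and they record that Monical's conjecture remained open.

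Our first goal is to prove that conjecture. Our second is to obtain positivity when the factor $G_\lambda$ is replaced by one that is not symmetric.

\subsection{Background}
Fix $n$. Weak compositions have $n$ parts, and polynomials lie in $\Z[\beta][x_1,\dots,x_n]$. We write $\lambda(\gamma)$ for the decreasing rearrangement of $\gamma$, and $\gamma^+$ for $\gamma$ with its zeros deleted. Set
\[ \partial_i=\frac{1-s_i}{x_i-x_{i+1}},\qquad \tau_if=\partial_i\big(x_i(1+\beta x_{i+1})f\big),\qquad \hat\tau_i=\tau_i-1 .\]
Both $\{\tau_i\}$ and $\{\hat\tau_i\}$ satisfy the braid relations, and $\tau_i^2=\tau_i$ \cite{Las,Mon}. The image of $\tau_i$ consists of the polynomials symmetric in $x_i,x_{i+1}$, and $\tau_i$ commutes with multiplication by these. If $w$ is the shortest permutation taking $\lambda(\gamma)$ to $\gamma$, the \emph{Lascoux polynomial} and the \emph{Lascoux atom} are
\[ \Omega_\gamma=\tau_wx^{\lambda(\gamma)},\qquad \La_\gamma=\hat\tau_wx^{\lambda(\gamma)} .\]
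V. Buciumas, T. Scrimshaw, and K. Weber \cite{BSW} proved that $\La_\gamma$ equals Monical's generating function for set-valued skyline fillings. A polynomial is \emph{Lascoux positive} (resp. \emph{atom positive}) if it is an $\N[\beta]$-combination of the $\Omega_\gamma$ (resp. the $\La_\gamma$).

Let $\SRT(\lambda)$ be the set of fillings of $\lambda$ by finite nonempty sets of positive integers, weakly decreasing along rows and strictly decreasing down columns. Here $A\geq B$ means $\min A\geq\max B$, and $A>B$ means $\min A>\max B$. The largest entry of a box is its \emph{anchor}, and $|T|$ is the total number of entries of $T$. Then $G_\lambda=\sum_T\beta^{|T|-|\lambda|}x^T$, summed over $T\in\SRT(\lambda)$ with entries at most $n$. By \cite[Theorems 1.2 and 5.1]{Mon} and \cite{BSW}, if $\lambda$ has at most $n$ parts then
\begin{equation}\label{eq:G}
G_\lambda=\sum_{\lambda(\gamma)=\lambda}\La_\gamma=\Omega_{(\lambda_n,\dots,\lambda_1)} .
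\end{equation}

\subsection{Definition of Genomic Skyline Fillings}
We recall the objects of \cite[Section 5]{Mon}. Suppose $\gamma_i\leq\delta_i$ for all $i$. The diagram $\delta/\gamma$ has a cell $(i,k)$ in row $i$ (from the top) and column $k$ for each $0\leq k\leq\delta_i$. The cells with $k\leq\gamma_i$ form the \emph{basement} and contain $b_i$, where $b_1>\dots>b_n$ exceed all other entries. For rows $i<j$, a \emph{triple} consists of three cells $a,b,c$ of the diagram placed as follows:
\begin{align*}
&\text{type A, if }\delta_i\geq\delta_j: && c=(i,k),\quad a=(i,k+1),\quad b=(j,k+1);\\
&\text{type B, if }\delta_i<\delta_j: && b=(i,k),\quad c=(j,k),\quad a=(j,k+1).
\end{align*}
It is a \emph{coinversion triple} if its entries satisfy $a\leq b\leq c$, and an \emph{inversion triple} otherwise.

Let $\lambda$ have $\ell$ nonzero parts. A \emph{genomic filling} of content $\lambda^*=(\lambda_\ell,\dots,\lambda_1)$ puts a label in each non-basement cell, the labels used being exactly the $i_j$ with $1\leq i\leq\ell$ and $1\leq j\leq\lambda^*_i$. The cells labeled $i_j$ form a \emph{gene} in the \emph{family} $i$. A basement cell of row $i$ counts as a gene by itself, in the family $b_i$. Non-basement cells are \emph{read} down each column, starting with the rightmost column. The filling is \emph{semistandard} if
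\begin{itemize}
\item[(G1)] no family repeats in a column and no gene repeats in a row,
\item[(G2)] families weakly decrease along each row,
\item[(G3)] the families in any triple with three different genes form an inversion triple, and
\item[(G4)] within each family, the subscripts are read in weakly decreasing order.
\end{itemize}
It is \emph{reverse lattice} if, however one cell is selected from each gene, every initial segment of the reading has at least as many selected cells of family $i+1$ as of family $i$, for all $i<\ell$. Let $\tilde a_{\gamma,\lambda}^\delta$ be the number of reverse lattice semistandard genomic fillings of $\delta/\gamma$ with content $\lambda^*$.

\subsection{Main Results}
Our first theorem is \cite[Conjecture 5.4]{Mon}, with the power of $\beta$ made explicit. The case $\gamma=(0,\dots,0)$ is the expansion \eqref{eq:G}, and the case $\beta=0$ is the rule of \cite{HLMvW}.

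\begin{theorem}\label{thm:LR}
For every weak composition $\gamma$ and partition $\lambda$,
\[ \La_\gamma\cdot G_\lambda=\sum_\delta\beta^{|\delta|-|\gamma|-|\lambda|}\,\tilde a_{\gamma,\lambda}^\delta\,\La_\delta .\]
\end{theorem}

For a composition $\alpha$, the \emph{quasisymmetric Grothendieck polynomial} is $\mathcal G_\alpha=\sum_{\gamma^+=\alpha}\La_\gamma$ \cite{Mon}. The \emph{quasiLascoux polynomial} $\mathcal Q_\gamma$ of \cite{MPS} is the sum of $\La_{\gamma'}$ over all $\gamma'$ obtained from $\gamma$ by sliding nonzero parts weakly to the left, keeping their order. Part (2) below is the $K$-analogue of a theorem of D. Searles \cite{Sea}, and answers a question raised in \cite{PS}.

\begin{corollary}\label{cor:quasi}
\begin{enumerate}
\item We have $\mathcal G_\alpha\cdot G_\lambda=\sum_{\eta}\beta^{|\eta|-|\alpha|-|\lambda|}\big(\sum_{\gamma^+=\alpha}\tilde a^\eta_{\gamma,\lambda}\big)\mathcal G_\eta$, where $\eta$ runs over compositions and $\gamma$ has as many parts as $\eta$.
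\item The product $\mathcal Q_\gamma\cdot G_\lambda$ is an $\N[\beta]$-combination of quasiLascoux polynomials.
\end{enumerate}
\end{corollary}

One cannot hope to replace $G_\lambda$ by an arbitrary Lascoux polynomial: R. Hodges \cite{Hod} has shown that a product of two Lascoux polynomials need not even be atom positive. However, two natural families of nonsymmetric factors do preserve positivity.

\begin{theorem}\label{thm:nonsym}
Let $0\leq i\leq n$, and let $P$ be either of
\[ x_1\cdots x_i,\qquad x_1\cdots x_i(1+\beta x_{i+1})\cdots(1+\beta x_n). \]
For every $\gamma$, the product $P\cdot\Omega_\gamma$ is Lascoux positive and $P\cdot\La_\gamma$ is atom positive. In particular, the same holds for $P=x^\mu G_\lambda$, for any partitions $\mu$ and $\lambda$.
\end{theorem}

At $\beta=0$, the positivity of $x^\mu\Omega_\gamma$ follows from the excellent filtration theorem of P. Polo and O. Mathieu \cite{Polo,Mat}, and that of $x^\mu\La_\gamma$ is due to A. Pun \cite{Pun}.

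At $\beta=-1$, the Lascoux positivity for the second family is \cite[Conjecture 1.5]{SS} of L. Setiabrata and A. St.~Dizier. They call a polynomial of lowest degree $d$ \emph{graded nonnegative} if $(-1)^{|\gamma|-d}$ times the coefficient of each $\Omega_\gamma|_{\beta=-1}$ is nonnegative. This follows from Lascoux positivity, since our identities are homogeneous for $\deg\beta=-1$. They prove that their Conjecture 1.5 implies their Conjecture 1.4, on \%-avoiding diagrams. So that conjecture holds too. It contains the following statement, which they proved for vexillary permutations.

\begin{corollary}
For every $w\in S_n$, the polynomial $x_1^n\cdots x_n^n\,\mathfrak S_w(x_n^{-1},\dots,x_1^{-1};1,\dots,1)$ is graded nonnegative, where $\mathfrak S_w$ is the double Schubert polynomial.
\end{corollary}

The two halves of Theorem \ref{thm:nonsym} are equivalent, by a $K$-analogue of the duality of A. Fu and A. Lascoux \cite{FL}. To state it, we use the same formulas to define Laurent polynomials $\Omega_\gamma$ and $\La_\gamma$ for all $\gamma\in\Z^n$. Adding $1$ to every part multiplies each of them by $x_1\cdots x_n$. Square brackets denote coefficients in these bases.

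\begin{theorem}\label{thm:dual}
For every Laurent polynomial $f$ and all $\gamma,\delta\in\Z^n$,
\[ [\La_\delta](f\La_\gamma)=[\Omega_{-\gamma}](f\Omega_{-\delta}). \]
Hence multiplication by $f$ preserves atom positivity if and only if it preserves Lascoux positivity.
\end{theorem}

Section \ref{sec:box} introduces operators that add a box to a weak composition, and Section \ref{sec:G} expresses multiplication by $G_\lambda$ in terms of them. Section \ref{sec:gen} translates the result into genomic fillings. Sections \ref{sec:nonsym} and \ref{sec:dual} prove Theorems \ref{thm:nonsym} and \ref{thm:dual}.

\section{Box-Adding Operators}\label{sec:box}
Let $\gamma^{\uparrow i}$ (resp. $\gamma^{\downarrow i}$) be $\gamma$ with its parts in positions $i,i+1$ sorted increasingly (resp. decreasingly). The braid relations and $\tau_i^2=\tau_i$ give
\begin{equation}\label{eq:tauOm}
\tau_i\Omega_\gamma=\Omega_{\gamma^{\uparrow i}} .
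\end{equation}
They also show that $\hat\tau_i\La_\gamma$ is $\La_{s_i\gamma}$, $0$, or $-\La_\gamma$ according as $\gamma_i$ is greater than, equal to, or less than $\gamma_{i+1}$. By \eqref{eq:tauOm}, each $\tau_i$ preserves Lascoux positivity, and $\Omega_\gamma$ is symmetric in $x_i,x_{i+1}$ when $\gamma_i\leq\gamma_{i+1}$.

\begin{lemma}\label{lem:low}
For $\gamma\in\Z^n$, all exponents in $\Omega_\gamma$ lie between $\min\gamma$ and $\max\gamma$. The part of $\Omega_\gamma$ of lowest degree in $x_1$ is $x_1^{\gamma_1}\Omega_{(\gamma_2,\dots,\gamma_n)}(x_2,\dots,x_n)$.
\end{lemma}
\begin{proof}
Each $\tau_i$ preserves the span of the monomials with exponents in a given interval, which proves the first claim. For the second we induct on $n$. By \eqref{eq:tauOm} for $i\geq2$, we may assume $\gamma_2\geq\dots\geq\gamma_n$. If $\gamma_1\geq\gamma_2$, then $\Omega_\gamma=x^\gamma$. Otherwise
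\[ \Omega_\gamma=\tau_1\big(x_1^{\gamma_2}\,\Omega_{(\gamma_1,\gamma_3,\dots,\gamma_n)}(x_2,\dots,x_n)\big). \]
By induction, the second factor has lowest part $x_2^{\gamma_1}x_3^{\gamma_3}\cdots x_n^{\gamma_n}$ in $x_2$, and it has degree at most $\gamma_2$ in $x_2$. For $a\geq b$, the lowest part of $\tau_1(x_1^ax_2^b)$ in $x_1$ is $x_1^bx_2^a$. So the lowest part of $\Omega_\gamma$ is $x^\gamma$, as required.
\end{proof}

Thus $\Omega_\gamma$ is $x^\gamma$ plus lexicographically larger monomials from a finite set. Hence the $\Omega_\gamma$ form a basis of the polynomials ($\gamma\in\N^n$) and of the Laurent polynomials ($\gamma\in\Z^n$). So do the $\La_\gamma$, which are unitriangular in the $\Omega_\gamma$. The action of $\hat\tau_i$ on atoms can now be written as
\begin{equation}\label{eq:tauL}
[\La_\delta]\,\tau_if=[\La_{\delta^{\downarrow i}}]\,f .
\end{equation}

For $k\geq1$, define a $\Z[\beta]$-linear operator $u_k$ on polynomials by $\Omega_\gamma|u_k=\Omega_{\gamma'}$, where $\gamma'$ is $\gamma$ with its last part equal to $k-1$ raised to $k$. If there is no such part, set $\Omega_\gamma|u_k=0$. We write these operators on the right, so that products act from left to right. Note that $u_k^{n+1}=0$. Let $d_k\delta$ be $\delta$ with its last part equal to $k$ lowered to $k-1$, undefined if there is no such part. The $d_k$ are the box-removing operators of \cite{HLMvWQS}, with zero parts retained.

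\begin{lemma}\label{lem:u}
\begin{enumerate}
\item Each $u_k$ commutes with each $\tau_i$.
\item If $|j-k|\geq2$ then $u_ju_k=u_ku_j$. Also, $u_ku_{k+1}$ commutes with both $u_k$ and $u_{k+1}$.
\item $[\La_\delta](f|u_k)=[\La_{d_k\delta}]f$, where the right side is $0$ if $d_k\delta$ is undefined.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Raising the last $k-1$ in a weakly increasing pair leaves the pair weakly increasing. Hence raising the last $k-1$ of $\gamma$ commutes with $\gamma\mapsto\gamma^{\uparrow i}$, and \eqref{eq:tauOm} applies. In the same way, $d_k$ commutes with $\delta\mapsto\delta^{\downarrow i}$.

(2) The first claim is clear. Let $A$ and $B$ be the sets of positions of $k-1$ and $k$ in $\gamma$. Both $u_ku_ku_{k+1}$ and $u_ku_{k+1}u_k$ vanish on $\Omega_\gamma$ if $|A|<2$. Otherwise both raise the last two positions of $A$, and then the last position of $B\cup\{\max A\}$. Both $u_ku_{k+1}u_{k+1}$ and $u_{k+1}u_ku_{k+1}$ vanish if $A$ or $B$ is empty. Otherwise both raise $\max A$, and then the last two positions of $B\cup\{\max A\}$.

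(3) By (1) and \eqref{eq:tauL}, if the claim holds for $f$ and all $\delta$, then it holds for $\tau_if$. So assume $f=x^\mu=\La_\mu$ for a partition $\mu$. If $\mu$ has no part $k-1$, both sides vanish. Otherwise let these parts occupy positions $a,\dots,b$, and let $e_j$ be the $j$th unit vector. Then $f|u_k=\tau_{b-1}\cdots\tau_ax^{\mu+e_a}$, which equals $\sum_{j=a}^b\La_{\mu+e_j}$ by \eqref{eq:tauL}. These $\mu+e_j$ are exactly the $\delta$ with $d_k\delta=\mu$.
\end{proof}

For a commuting indeterminate $y$, put
\[ \theta_k(y)=\frac{1+\beta u_k}{1-yu_k},\qquad H_k(y)=\theta_k(y)\cdots\theta_2(y)\theta_1(y),\qquad H_0(y)=1 .\]
For a given $f$, the value $f|H_k(y)$ is the same for all large $k$. We call it $f|H(y)$.

\begin{proposition}\label{prop:pieri}
We have $f|H(y)=f\cdot\prod_{j=1}^n(1+(y+\beta)x_j)$. Moreover, $H_k(y)$ and $H_k(y')$ commute for every $k$.
\end{proposition}
\begin{proof}
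Both sides of the identity commute with the $\tau_i$, so let $f=x^\mu$ for a partition $\mu$. Let $X_k=\{x_j:\mu_j=k-1\}$. The operator $\cdots u_2^{r_2}u_1^{r_1}$ raises the last $r_k$ parts $k-1$ of $\mu$, for every $k$. Raising the first $r_k$ of them instead gives a partition. Hence \eqref{eq:tauOm} and \eqref{eq:G}, applied in each set $X_k$, give
\[ x^\mu|\cdots u_2^{r_2}u_1^{r_1}=x^\mu\prod_kG_{1^{r_k}}(X_k). \]
Both sides vanish if some $r_k>|X_k|$. Now $\theta_k(y)=1+\sum_{r\geq1}(y+\beta)y^{r-1}u_k^r$. The tableau formula gives $G_{1^r}=\sum_s\binom{s-1}{r-1}\beta^{s-r}e_s$, where $e_s$ is now the elementary symmetric polynomial. Therefore
\[ 1+\sum_{r\geq1}(y+\beta)y^{r-1}G_{1^r}(X_k)=\sum_{s\geq0}(y+\beta)^se_s(X_k)=\prod_{x\in X_k}(1+(y+\beta)x), \]
and the identity follows.

In particular, $H(y)$ and $H(y')$ commute. The operator $u_j$ lengthens column $j$ of $\lambda(\gamma)$ and changes no other column. So $\Omega_\gamma|H_k(y)H_k(y')$ is the part of $\Omega_\gamma|H(y)H(y')$ in which the columns beyond the $k$th are unchanged. It is therefore symmetric in $y,y'$.
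\end{proof}

\section{Multiplication by $G_\lambda$}\label{sec:G}
The \emph{column word} of $T\in\SRT(\nu)$ lists the columns from left to right, each from bottom to top, with each box in decreasing order. If this word is $k_1\cdots k_N$, set $u_T=u_{k_1}\cdots u_{k_N}$ and
\[ U_\nu=\sum_{T\in\SRT(\nu)}\beta^{|T|-|\nu|}u_T .\]
The entries of $T$ are not bounded by $n$, but only finitely many terms are nonzero on a given polynomial. Write $\lambda'$ for the conjugate of $\lambda$.

\begin{theorem}\label{thm:op}
For every polynomial $f$, we have $f\cdot G_\lambda=f|U_{\lambda'}$.
\end{theorem}

The relations of Lemma \ref{lem:u}(2) define the local plactic algebra of S. Fomin and C. Greene \cite{FG}, whose method of noncommutative Schur functions we follow. Buch \cite[Section 5]{Buch} studied the sums $U_\nu$ in that algebra by an insertion algorithm. We give a direct argument, based on a cancellation of Lindstr\"om--Gessel--Viennot type.

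The \emph{row word} of $T$ lists the rows from bottom to top, each from left to right, again with each box in decreasing order.

\begin{lemma}\label{lem:rowcol}
The row word of $T$ also gives the operator $u_T$.
\end{lemma}
\begin{proof}
Write $u_T=C_1a_1C_2a_2\cdots$, where $a_j$ comes from the box $(1,j)$ and $C_j$ from the rest of column $j$. By induction on the number of rows, it suffices to show
\[ a_1\cdots a_j\,C_{j+1}a_{j+1}=C_{j+1}\,a_1\cdots a_ja_{j+1}. \]
Let $k=\min T(1,j)$. Then $a_1\cdots a_j=Ru_k^p$, where $R$ has letters greater than $k$, while $C_{j+1}$ has letters less than $k$. So $R$ commutes with $C_{j+1}$. If $k-1$ is not a letter of $C_{j+1}$, so does $u_k$, and we are done. Otherwise $T(1,j+1)=\{k\}$, and $C_{j+1}a_{j+1}=C'u_{k-1}u_kC''$ where $C',C''$ have letters at most $k-2$. This product commutes with $u_k$ by Lemma \ref{lem:u}(2), which again gives the claim.
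\end{proof}

\begin{lemma}\label{lem:mult}
For every polynomial $f$, we have $f|U_\nu=f\cdot(1|U_\nu)$.
\end{lemma}
\begin{proof}
Fix $L$ larger than the number of rows of $\nu$.

\step{Arrays.} A \emph{row} of length $p\geq0$ is a sequence $B_0\geq B_1\geq\dots\geq B_p$ of finite sets of positive integers, of which only $B_0$ may be empty. Let $m_k$ be the number of $j\geq1$ with $\max B_j=k$, and let $\varepsilon_k+m_k$ be the total number of $k$s. Then $\varepsilon_k\in\{0,1\}$, and rows correspond bijectively to finitely supported sequences $(\varepsilon_k,m_k)_{k\geq1}$. Give the row the weight $\cdots(\beta u_2)^{\varepsilon_2}(yu_2)^{m_2}(\beta u_1)^{\varepsilon_1}(yu_1)^{m_1}$. These weights sum to $H(y)$.

An \emph{array} is a list of $L$ rows, numbered from the top, where row $i$ has data $(\varepsilon_{ik},m_{ik})$ and variable $y_i$. Its weight is the product of the weights of rows $L,\dots,1$, in that order. These weights sum to $H(y_L)\cdots H(y_1)$. Only finitely many arrays act nontrivially on a given $f$.

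Put $p_i(k)=\sum_{j>k}m_{ij}$. Call an array \emph{good} if, for all $i<L$ and $k\geq1$,
\[ C(i,k):\qquad p_{i+1}(k-1)\leq p_i(k)-\varepsilon_{ik}. \]
We claim that an array is good exactly when $B_0$ is empty in rows $1,\dots,L-1$ and the sets $B_j$ with $j\geq1$ form a set-valued reverse tableau.

Suppose the array is good. If $k\in B_0$ in a row $i<L$, then the right side of $C(i,k)$ is $-1$, which is impossible. If the box $(i+1,j)$ has anchor $k$, then $j\leq p_{i+1}(k-1)\leq p_i(k)$, so the box $(i,j)$ exists and has anchor greater than $k$. If it also contained some $k'\leq k$, then $p_i(k')=j$ and $\varepsilon_{ik'}=1$, contradicting $C(i,k')$. So the columns strictly decrease.

For the converse, let $j=p_{i+1}(k-1)$. If $j\geq1$, all entries of the box $(i,j)$ exceed $k$. Thus $p_i(k)\geq j$, with strict inequality if $\varepsilon_{ik}=1$. The same is true for $j=0$, because $B_0$ is empty. This proves the claim.

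The row lengths of a good array thus form a partition $\kappa$. Let $y^\kappa V_\kappa$ be the total weight of the good arrays with row lengths $\kappa$. For $\kappa=\nu$, row $L$ consists of an arbitrary set $B_0$, so Lemma \ref{lem:rowcol} gives $V_\nu=H(0)U_\nu$.

\step{The other arrays cancel.} Let $\mathcal A$ be antisymmetrization in $y_1,\dots,y_L$, and let $t=\prod_i(y_i+\beta)^{L-i}$. We show that
\begin{equation}\label{eq:cauchy}
\mathcal A(t)\,H(y_L)\cdots H(y_1)=\sum_\kappa\mathcal A(t\,y^\kappa)\,V_\kappa .
\end{equation}
By Proposition \ref{prop:pieri}, the left side is $\mathcal A\big(t\,H(y_L)\cdots H(y_1)\big)$. So we must show that the arrays that are not good contribute zero.

For such an array, take the largest $k$ for which some $C(i,k)$ fails, and then the largest such $i$. Group the arrays by fixing $(i,k)$, the rows other than $i$ and $i+1$, the data of rows $i$ and $i+1$ for letters greater than $k$, and $\varepsilon_{i+1,k}$. These data determine whether $C(i',k')$ holds when $k'>k$, or when $k'=k$ and $i'>i$. So within a group, the only constraint on the remaining data is the failure of $C(i,k)$, namely
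\[ m_{i+1,k}\geq a-b+1-\varepsilon_{ik},\qquad\text{where }a=p_i(k),\ b=p_{i+1}(k). \]
Write $y=y_i$, $y'=y_{i+1}$, $v=u_k$, $u=u_{k+1}$, and
\[ P=(1-yv)^{-1},\quad P'=(1-y'v)^{-1},\quad K=H_{k-1}(y),\quad K'=H_{k-1}(y'). \]
Up to a power of $\beta$, the fixed part of row $i$ has weight $y^aRu^s$, where $R$ has letters greater than $k+1$ and $s=\varepsilon_{i,k+1}+m_{i,k+1}$. Condition $C(i,k+1)$ says that $s\leq a-b$. The total weight of the group is
\[ y^ay'^b\,M\sum_{\varepsilon=0}^1(y'v)^{a-b+1-\varepsilon}P'K'\,Ru^s(\beta v)^\varepsilon PK\;M', \]
where $M$ and $M'$ do not involve $y$ or $y'$.

By Lemma \ref{lem:u}(2), $R$ commutes with $v$ and $K'$, and $u$ commutes with $K'$. Also $v^{a-b}u^s=v^{a-b-s}(vu)^s$ commutes with $v$. So the total weight equals
\[ (yy')^a\,MRv^{a-b}u^s\,Z\,M',\qquad Z=y'vP'K'PK+\beta P'K'vPK .\]
Using $P=1+yvP$ and $(1-y'v)P'=1$, one checks that
\[ (y+\beta)Z=(\beta+yy'v)\,P'K'(1+\beta v)PK-\beta K'K .\]
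Here $P'K'(1+\beta v)PK=(1+\beta v)^{-1}H_k(y')H_k(y)$. By Proposition \ref{prop:pieri}, $(y+\beta)Z$ is therefore symmetric in $y,y'$. So is $t/(y+\beta)$. Thus $t$ times the weight of the group is killed by $\mathcal A$, which proves \eqref{eq:cauchy}.

\step{Conclusion.} The left side of \eqref{eq:cauchy} is multiplication by a polynomial. The $\mathcal A(t\,y^\kappa)$ are linearly independent, since their parts of top degree in the $y_i$ are distinct alternants. Applying \eqref{eq:cauchy} to $f$ and to $1$ therefore gives $f|V_\nu=f\cdot(1|V_\nu)$. With $E=\prod_j(1+\beta x_j)$, this reads $(Ef)|U_\nu=f\cdot(E|U_\nu)$ for all $f$. Now $U_\nu$ is $\Z[\beta]$-linear and $E$ is invertible modulo every power of $\beta$. So modulo every power of $\beta$, the operator $U_\nu$ is multiplication by a fixed element, which must be $1|U_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}]
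By Lemma \ref{lem:mult}, it remains to show $1|U_{\lambda'}=G_\lambda$. Suppose $T\in\SRT(\lambda')$ and $1|u_T\neq0$. We claim that the $h$th box from the bottom of each column is $\{h\}$. Assume this for all boxes read before the $h$th box of column $c$. After those boxes have acted, the parts are $\lambda_1,\dots,\lambda_{c-1},h-1$ and zeros. The next letter is the anchor $k$ of the box, so $k-1$ is one of these parts. All entries of the box are at least $h$. If $c>1$, they are also at most $\lambda_{c-1}$, the top entry of the previous column. Hence $k=h$, proving the claim.

So only one tableau can contribute. It gives $0=G_\lambda$ if $\lambda$ has more than $n$ parts. Otherwise it gives $\Omega_{(\lambda_n,\dots,\lambda_1)}$, since the $u_k$ keep weak compositions weakly increasing. This is $G_\lambda$ by \eqref{eq:G}.
\end{proof}

Let $d_T$ apply $d_k$ for each letter $k$ of the column word of $T$, starting with the \emph{last} letter. By Theorem \ref{thm:op} and Lemma \ref{lem:u}(3),
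\begin{equation}\label{eq:count}
[\La_\delta](\La_\gamma\cdot G_\lambda)=\beta^{|\delta|-|\gamma|-|\lambda|}\,\#\{T\in\SRT(\lambda'):d_T\delta=\gamma\}.
\end{equation}

\section{Genomic Skyline Fillings}\label{sec:gen}
Let $S$ be a filling of $\delta/\gamma$ whose non-basement entries are distinct positive integers that decrease along rows. Delete these cells in increasing order of their entries. Call $S$ \emph{removable} if each cell, when deleted, ends the lowest row of its current length. In other words, each deletion from column $k$ is an application of $d_k$. The next lemma is implicit in \cite{HLMvW,HLMvWQS}.

\begin{lemma}\label{lem:remov}
$S$ is removable if and only if all its triples are inversion triples.
\end{lemma}
\begin{proof}
For rows $i<j$, let $p_k=S(i,k)$ and $q_k=S(j,k)$, taken to be $0$ outside the diagram. Row $j$ obstructs the deletion of $(i,k)$ exactly when $q_k>p_k>q_{k+1}$. These inequalities never hold for a basement cell $(i,k)$. If $\delta_i<\delta_j$, the obstructions are exactly the type B coinversion triples.

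Let $\delta_i\geq\delta_j$. If $p_k>q_k$ for all $k\leq\delta_j$, there is no obstruction and no coinversion triple. If not, consider the $k\leq\delta_j$ with $p_k<q_k$, all of which are positive. The least gives the type A coinversion triple $p_k<q_k<p_{k-1}$. The greatest gives the obstruction $q_k>p_k>q_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LR}]
We match the fillings counted by $\tilde a^\delta_{\gamma,\lambda}$ with the tableaux in \eqref{eq:count}. As in \cite{PY}, the tableau records where each gene lies.

Let $F$ be a genomic filling of $\delta/\gamma$ with content $\lambda^*$ that satisfies (G1), (G2), and (G4). Name the gene $i_j$ by the box $(r,c)$ of $\lambda'$, where $i=\ell+1-c$ and $j=\lambda_c+1-r$. Let $T(r,c)$ be the set of columns that this gene meets. By (G1) and (G4), the columns of $T$ strictly decrease.

Number the non-basement cells of $F$ as follows. Take the families in increasing order, the genes of a family from right to left, and the cells of a gene from left to right. Call the resulting filling $S$. The columns of the cells, in this order, spell the column word of $T$ backwards. If $P$ and $Q$ are cells in different genes and $P$ is weakly right of $Q$, then
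\begin{equation}\label{eq:std}
S(P)\leq S(Q)\iff \text{the family of $P$ is at most the family of $Q$}.
\end{equation}
In particular, the rows of $S$ decrease.

\step{$F$ satisfies (G3) if and only if $S$ is removable.} In any triple, $a$ is weakly right of $b$, and $b$ is weakly right of $c$. By \eqref{eq:std}, a triple with three different genes is an inversion triple of $F$ exactly when it is one of $S$. Two cells of one gene share neither a row nor a column. In a triple, they can only be $b,c$ in type A, or $a,b$ in type B. Then $S(b)>S(c)$ or $S(a)>S(b)$, respectively, so the triple is an inversion triple of $S$. Now apply Lemma \ref{lem:remov}.

\step{A semistandard $F$ is reverse lattice if and only if the rows of $T$ weakly decrease.} The genes $(1,c),(2,c),\dots$ are read in this order. So $F$ is reverse lattice exactly when, for each box $(r,c+1)$ of $\lambda'$, every cell of the gene $(r,c)$ is read before every cell of the gene $(r,c+1)$. This implies $T(r,c)\geq T(r,c+1)$.

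Conversely, suppose the rows of $T$ weakly decrease. We need only consider the case $\min T(r,c)=\max T(r,c+1)=k$. Let $P=(j,k)$ and $Q=(i,k)$ be the cells in column $k$ of the genes $(r,c)$ and $(r,c+1)$, respectively. We show $j<i$ by induction on $r$.

Suppose $j>i$. The cell $Q$ is deleted before $P$. Since $S$ is removable, $P'=(j,k+1)$ is still present when $Q$ is deleted, so $P'$ is deleted between $Q$ and $P$. The cells deleted in that interval belong to the genes $(r',c+1)$ with $r'>r$, which lie left of column $k$, or to the genes $(r',c)$ with $r'<r$. Hence $r>1$, the cell $P'$ is in the gene $(r-1,c)$, and $\min T(r-1,c)=k+1$. This forces $T(r-1,c+1)=\{k+1\}$.

By induction, the only cell of the gene $(r-1,c+1)$ is $Q'=(j',k+1)$ with $j'>j$. It is deleted before $Q$, and the cells deleted between $Q'$ and $Q$ lie left of column $k$. So when $Q$ is deleted, row $j'>i$ has length $k$. This contradicts removability.

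\step{The map $F\mapsto T$ is a bijection.} The two steps above show that each filling counted by $\tilde a^\delta_{\gamma,\lambda}$ gives $T\in\SRT(\lambda')$ with $d_T\delta=\gamma$. They also show that $F$ is recovered from $T$ by labeling each cell with the box whose letter deletes it.

Given any $T\in\SRT(\lambda')$ with $d_T\delta=\gamma$, define $F$ in this way. Since the columns of $T$ strictly decrease, (G4) holds and no family repeats in a column. Each row is deleted from right to left, while each gene is deleted from left to right, so no gene repeats in a row. The families are deleted in increasing order, so (G2) holds. The filling $S$ of $F$ is the order of deletion, so it is removable. By the two steps above, $F$ is semistandard and reverse lattice.
\end{proof}

\begin{example}
Monical's example $\tilde a_{102,21}^{314}=2$ corresponds to two tableaux. Column $0$ is omitted, and the basement is marked $*$.
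\ytableausetup{boxsize=1.8em,centertableaux}
\[ \begin{ytableau} {*}&2_1&1_1\\ 1_1\\ {*}&{*}&2_1&2_2\end{ytableau}\mapsto\begin{ytableau}4&31\\32\end{ytableau}
\qquad\quad
\begin{ytableau} {*}&2_1&1_1\\ 2_1\\ {*}&{*}&2_1&2_2\end{ytableau}\mapsto\begin{ytableau}4&3\\321\end{ytableau} \]
The first has column word $32431$, and $d_T$ acts by $314\to304\to204\to203\to103\to102$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:quasi}]
The $d_k$ ignore zero parts. So if $\delta^+=\eta$, then $d_T$ acts on the nonzero parts of $\delta$ exactly as it acts on $\eta$. By \eqref{eq:count}, the coefficient of $\La_\delta$ in $\mathcal G_\alpha\cdot G_\lambda$ is $\beta^{|\eta|-|\alpha|-|\lambda|}$ times the number of $T$ with $(d_T\eta)^+=\alpha$. This gives (1).

For (2), fix $T$ and $\eta$, and consider the $\delta$ with $\delta^+=\eta$ for which $\La_{d_T\delta}$ occurs in $\mathcal Q_\gamma$. If this set is nonempty, it is defined by upper bounds on the positions of the nonzero parts of $\delta$. The coordinatewise maximum of two increasing sequences is increasing, so the set has an element $\delta_0$ in which all positions are largest. The sum of $\La_\delta$ over the set is then $\mathcal Q_{\delta_0}$. Now sum over $T$ and $\eta$, using \eqref{eq:count}.
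\end{proof}

\section{Nonsymmetric Factors}\label{sec:nonsym}
We commute the factor $P$ of Theorem \ref{thm:nonsym} through the operators $\tau_j$, in the spirit of H. Pittie and A. Ram \cite{PR}. Fix $\beta_0\in\{0,\beta\}$, and introduce three \emph{letters}
\[ \X(z)=z,\qquad \Y(z)=1+\beta z,\qquad \E(z)=1+\beta_0z .\]
We treat $\Y$ and $\E$ as different letters even when $\beta_0=\beta$. For a word $m$ in these letters, set $\langle m\rangle=\prod_jm_j(x_j)$. The two choices of $\beta_0$ give the two choices of $P=\langle\X^i\E^{n-i}\rangle$. Put $c_\X=1$ and $c_\Y=\beta-\beta_0$. Both lie in $\N[\beta]$.

\begin{lemma}\label{lem:pass}
Let ${\sf A}\in\{\X,\Y\}$ and $q\geq1$. If $f$ is symmetric in $x_1,\dots,x_q$, then
\[ \langle{\sf A}\E^q\rangle\,\tau_1\cdots\tau_qf=\tau_1\cdots\tau_q\big(\langle\E^q{\sf A}\rangle f\big)+c_{\sf A}\,\tau_2\cdots\tau_q\big(\langle\X\E^{q-1}\Y\rangle f\big). \]
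\end{lemma}
\begin{proof}
The Leibniz rule for $\partial_1$ gives $g\,\tau_1f=\tau_1((s_1g)f)+(\partial_1g)\langle\X\Y\rangle f$. Since $\partial_1\langle{\sf A}\E\rangle=c_{\sf A}$, this proves the case $q=1$. For $q\geq2$, this case shows that the left side is
\[ \tau_1\big(\langle\E{\sf A}\E^{q-1}\rangle\tau_2\cdots\tau_qf\big)+c_{\sf A}\langle\X\Y\E^{q-1}\rangle\tau_2\cdots\tau_qf .\]
Apply induction to both terms, in the variables $x_2,\dots,x_{q+1}$. We obtain the two desired terms, plus
\[ c_{\sf A}\,\tau_3\cdots\tau_q\Big(\tau_1\big(\langle\E\X\E^{q-2}\Y\rangle f\big)+c_\Y\langle\X\X\E^{q-2}\Y\rangle f\Big). \]
This vanishes, because $f$ is symmetric in $x_1,x_2$ and $\tau_1\langle\E\X\rangle=x_1x_2\,\partial_1\langle\E\Y\rangle=-c_\Y x_1x_2$.
\end{proof}

\begin{proposition}\label{prop:nonsym}
For $\gamma\in\Z^n$, the product $\langle\X^i\E^{n-i}\rangle\Omega_\gamma$ is an $\N[\beta]$-combination of $\Omega_\delta$ with $\min\delta\leq\min\gamma+1$.
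\end{proposition}
\begin{proof}
The factor commutes with $\tau_j$ for $j\neq i$. By \eqref{eq:tauOm}, we may assume $\gamma_1\geq\dots\geq\gamma_i$ and $\gamma_{i+1}\geq\dots\geq\gamma_n$. We repeatedly rewrite the product as an $\N[\beta]$-combination of \emph{terms}
\[ \tau_w\big(\langle m\rangle\Omega_\alpha\big), \]
where $\alpha$ is a rearrangement of $\gamma$. We start from $w=\mathrm{id}$, $m=\X^i\E^{n-i}$, and $\alpha=\gamma$. Recall that $\tau_w\tau_j=\tau_w$ if $w(j)>w(j+1)$. Otherwise $\tau_w\tau_j=\tau_{ws_j}$, where $ws_j$ is $w$ with the entries in positions $j,j+1$ exchanged.

\step{Tokens.} Regard the parts of $\alpha$ as \emph{tokens}, named $1,\dots,n$ after their starting positions, so that token $s$ has value $\gamma_s$. The token in position $j$ \emph{carries} the letter $m_j$ and the \emph{label} $w(j)$. The tokens $s>i$ are called \emph{slots}.

The tokens $r=i,i-1,\dots,1$ take turns as the \emph{mover}, which travels right past all larger values. When $r$ starts, the values to its right weakly decrease, and we split those tokens into maximal \emph{runs} of equal value. Earlier movers have value at most $\gamma_r$, so the mover passes only slots, and it passes them in order. We maintain the following properties, which hold at the start.
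\begin{itemize}
\item[(I1)] The letters of each run have the form $\X^a\Y^b\E^c$, and no slot carries $\Y$.
\item[(I2)] A slot $s$ carrying $\E$ has label $s$. If a slot $s$ carries $\X$, its label is either at most $i$, or the name of a slot $s'<s$ carrying $\X$.
\item[(I3)] A token $r'\leq i$ carries $\X$ or $\Y$, and it has label $r'$ if it carries $\X$. If the mover carries $\Y$, its label is a slot $s_0$ that it has passed and that carries $\X$, and all slots it has passed since $s_0$ carry $\E$.
\end{itemize}
Let the mover $r$ be in position $j$. If $j=n$, or if the next value is less than $\gamma_r$, the mover stops and forms a run by itself. Otherwise there are three cases.

\step{Case 1: the mover carries $\Y$ and the next run begins with $\X$.} We show that the term is zero. First, $w(j)=s_0>w(j+1)$. This is clear if $w(j+1)\leq i$. If not, (I2) and (I3) show that position $j+1$ holds a slot $s$, whose label is a slot $s'<s$ carrying $\X$. The slots strictly between $s_0$ and $s$ carry $\E$, and $s'\neq s_0$ because labels are distinct. So $s'<s_0$.

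Hence $\tau_w=\tau_w\tau_j$. Since $\alpha_j\leq\alpha_{j+1}$, the polynomial $x_j(1+\beta x_{j+1})\langle m\rangle\Omega_\alpha$ is symmetric in $x_j,x_{j+1}$. So $\tau_j(\langle m\rangle\Omega_\alpha)=0$.

\step{Case 2: we are not in Case 1, and the next run has value $\gamma_r$.} The mover stops and becomes the first token of that run. Property (I1) persists.

\step{Case 3: we are not in Case 1, and the next run has a larger value.} This run consists of slots, with letters $\X^p\E^q$. Let $\alpha'$ be $\alpha$ after the mover has passed it, so that $\Omega_\alpha=\tau_j\cdots\tau_{j+p+q-1}\Omega_{\alpha'}$. If $p>0$, then the mover carries $\X$, so the first $p$ operators commute with $\langle m\rangle$. If $q>0$, then Lemma \ref{lem:pass} applies to the other $q$ operators, since $\Omega_{\alpha'}$ is symmetric in the variables of the run. Absorbing the operators into $\tau_w$, we get at most two terms:
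\begin{itemize}
\item one with coefficient $1$, in which every token keeps its letter and its label;
\item if $q>0$, one with coefficient $c_\X$ or $c_\Y$, in which the first slot $s$ of the run that carried $\E$ receives $\X$ and the mover's label, while the mover receives $\Y$ and the label $s$.
\end{itemize}
This description of the labels is correct because each absorbed operator acts at an ascent. Indeed, the label that moves right is either $r$, which is the least label in positions $r,\dots,n$, or the name of a slot, which passes only the labels of later slots carrying $\E$. Both terms satisfy (I1)--(I3).

\step{The final terms.} After the last mover stops, $\alpha=\lambda(\gamma)$ and $\Omega_\alpha=x^\alpha$. Let $z_1,z_2,\dots$ be the variables of one run. By (I1), their contribution to $\langle m\rangle$ has the form
\[ z_1\cdots z_a\prod_{h=a+1}^{a+b}(1+\beta z_h)=z_1\cdots z_a\big(1+\beta G_1(z_{a+1},\dots,z_{a+b})\big). \]
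By \eqref{eq:G}, if $b>0$ then this $G_1$ is obtained from $z_{a+1}$ by operators $\tau$ in the variables $z_{a+1},\dots,z_{a+b}$. The remaining factors of $\langle m\rangle x^\alpha$ are symmetric in those variables. So $\langle m\rangle x^\alpha$ is an $\N[\beta]$-combination of polynomials $\tau_{w'}x^\mu$, where $\mu$ arises from $\alpha$ by adding $1$ to an initial segment of each run. Such a $\mu$ is weakly decreasing, and $\min\mu\leq\min\gamma+1$. The proposition now follows from \eqref{eq:tauOm}.
\end{proof}

\begin{example}
For $n=3$, this procedure gives $x_1x_2\,\Omega_{102}=\Omega_{212}+\Omega_{311}+\Omega_{230}+\beta(\Omega_{312}+\Omega_{231})$.
\end{example}

\section{Duality}\label{sec:dual}
\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\epsilon(f)=[\Omega_{(0,\dots,0)}]f$. By \eqref{eq:tauOm}, $\epsilon(\tau_if)=\epsilon(f)$. Since $\tau_if$ is symmetric in $x_i,x_{i+1}$, we get $\epsilon((\tau_if)g)=\epsilon((\tau_if)(\tau_ig))$. Exchanging $f$ and $g$ yields
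\begin{equation}\label{eq:adj}
\epsilon\big((\tau_if)\,g\big)=\epsilon\big(f\,(\tau_ig)\big).
\end{equation}

\step{For weakly decreasing $\mu\in\Z^n$, $\epsilon(x^\mu\Omega_\alpha)$ is $1$ if $\alpha=-\mu$, and is $0$ otherwise.} We induct on $n$, the case $n=1$ being trivial. The monomial $x^\mu$ is $(x_1\cdots x_n)^{\mu_n}$ times a product of $\mu_1-\mu_n$ monomials of the form $x_1\cdots x_i$. By Proposition \ref{prop:nonsym}, each $\Omega_\delta$ in $x^\mu\Omega_\alpha$ has $\min\delta\leq\alpha_1+\mu_1$. This settles the case $\alpha_1+\mu_1<0$.

Otherwise, by Lemma \ref{lem:low}, $g=x^\mu\Omega_\alpha$ has no negative powers of $x_1$. The same lemma shows that $g$ then involves only $\Omega_\delta$ with $\delta_1\geq0$, and that $\epsilon(g)=\epsilon(g|_{x_1=0})$, the latter computed in the variables $x_2,\dots,x_n$. If $\alpha_1+\mu_1>0$, then $g|_{x_1=0}=0$. If $\alpha_1+\mu_1=0$, then $g|_{x_1=0}=x_2^{\mu_2}\cdots x_n^{\mu_n}\Omega_{(\alpha_2,\dots,\alpha_n)}$, and induction applies.

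\step{For all $g$ and $\delta$, $\epsilon(g\,\Omega_{-\delta})=[\La_\delta]g$.} We have just proved this for $g=x^\mu=\La_\mu$. If it holds for $g$ and all $\delta$, then \eqref{eq:adj}, \eqref{eq:tauOm}, and \eqref{eq:tauL} give
\[ \epsilon\big((\tau_ig)\,\Omega_{-\delta}\big)=\epsilon\big(g\,\Omega_{-(\delta^{\downarrow i})}\big)=[\La_{\delta^{\downarrow i}}]g=[\La_\delta]\tau_ig .\]
So it holds for every $\Omega_\alpha$, and hence for every $g$.

\smallskip
Thus $\{\La_\gamma\}$ and $\{\Omega_{-\gamma}\}$ are dual bases for the form $\epsilon(gg')$. Both sides of the theorem therefore equal $\epsilon(f\La_\gamma\Omega_{-\delta})$. For the last assertion, note that multiplying by a power of $x_1\cdots x_n$ lets us pass between $\Z^n$ and $\N^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsym}]
Proposition \ref{prop:nonsym} gives the Lascoux positivity of $P\cdot\Omega_\gamma$, and Theorem \ref{thm:dual} then gives the atom positivity of $P\cdot\La_\gamma$. For the last claim, $x^\mu$ is a product of monomials $x_1\cdots x_i$. Multiplication by $G_\lambda$ preserves both kinds of positivity, by Theorems \ref{thm:op} and \ref{thm:LR}.
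\end{proof}

\begin{remark}
Suppose $\Omega_\eta=\tau_{j_1}\cdots\tau_{j_m}x^{\lambda(\eta)}$, and $\gamma_j\leq\gamma_{j+1}$ for each $j\in\{j_1,\dots,j_m\}$. Then $\Omega_\eta\Omega_\gamma=\tau_{j_1}\cdots\tau_{j_m}(x^{\lambda(\eta)}\Omega_\gamma)$ is Lascoux positive. At $\beta=0$, this is the condition in T. Kouno's theorem on tensor products of Demazure crystals \cite{Kou}. Some condition is needed, since at $\beta=0$ we have
\[ \Omega_{010}\Omega_{101}=\Omega_{120}+\Omega_{201}+\Omega_{111}-\Omega_{210}. \]
The polynomials that preserve Lascoux positivity (equivalently, atom positivity) form a semiring. It contains every $G_\lambda$ and both families of Theorem \ref{thm:nonsym}, but we do not determine it completely.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Buch} A. Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians}, Acta Math. 189 (2002), 37--78.
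\bibitem{BSW} V. Buciumas, T. Scrimshaw, and K. Weber, \emph{Colored five-vertex models and Lascoux polynomials and atoms}, J. Lond. Math. Soc. 102 (2020), 1047--1066.
\bibitem{FG} S. Fomin and C. Greene, \emph{Noncommutative Schur functions and their applications}, Discrete Math. 193 (1998), 179--200.
\bibitem{FL} A. Fu and A. Lascoux, \emph{Non-symmetric Cauchy kernels for the classical groups}, J. Combin. Theory Ser. A 116 (2009), 903--917.
\bibitem{HLMvWQS} J. Haglund, K. Luoto, S. Mason, and S. van Willigenburg, \emph{Quasisymmetric Schur functions}, J. Combin. Theory Ser. A 118 (2011), 463--490.
\bibitem{HLMvW} J. Haglund, K. Luoto, S. Mason, and S. van Willigenburg, \emph{Refinements of the Littlewood--Richardson rule}, Trans. Amer. Math. Soc. 363 (2011), 1665--1686.
\bibitem{Hod} R. Hodges, \emph{Counterexamples to the Reiner--Shimozono conjecture and the failure of Schubert filtrations}, arXiv:2609.28169.
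\bibitem{Kou} T. Kouno, \emph{Decomposition of tensor products of Demazure crystals}, J. Algebra 546 (2020), 641--678.
\bibitem{Las} A. Lascoux, \emph{Transition on Grothendieck polynomials}, in Physics and Combinatorics 2000, World Scientific, 2001, 164--179.
\bibitem{Mat} O. Mathieu, \emph{Filtrations of $B$-modules}, Duke Math. J. 59 (1989), 421--442.
\bibitem{Mon} C. Monical, \emph{Set-valued skyline fillings}, arXiv:1611.08777.
\bibitem{MPS} C. Monical, O. Pechenik, and D. Searles, \emph{Polynomials from combinatorial $K$-theory}, Canad. J. Math. 73 (2021), 29--62.
\bibitem{OY} G. Orelowitz and T. Yu, \emph{Lascoux expansion of the product of a Lascoux and a stable Grothendieck}, arXiv:2312.01647.
\bibitem{PS} O. Pechenik and D. Searles, \emph{Asymmetric function theory}, arXiv:1904.01358.
\bibitem{PY} O. Pechenik and A. Yong, \emph{Genomic tableaux}, J. Algebraic Combin. 45 (2017), 649--685.
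\bibitem{PR} H. Pittie and A. Ram, \emph{A Pieri--Chevalley formula in the $K$-theory of a $G/B$-bundle}, Electron. Res. Announc. Amer. Math. Soc. 5 (1999), 102--107.
\bibitem{Polo} P. Polo, \emph{Vari\'et\'es de Schubert et excellentes filtrations}, Ast\'erisque 173--174 (1989), 281--311.
\bibitem{Pun} A. Pun, \emph{On decomposition of the product of Demazure atoms and Demazure characters}, Ph.D. thesis, University of Pennsylvania, 2016.
\bibitem{Sea} D. Searles, \emph{Polynomial bases: positivity and Schur multiplication}, arXiv:1707.01172.
\bibitem{SS} L. Setiabrata and A. St.~Dizier, \emph{Double orthodontia formulas and Lascoux positivity}, arXiv:2410.08038.
\end{thebibliography}
\end{document}
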